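\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,geometry,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\ocM}{\overline{\mathcal{M}}}
\newcommand{\oM}{\overline{M}}
\newcommand{\git}{/\!\!/}
\newcommand{\Chow}{\mathrm{Chow}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\rib}{\mathrm{rib}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

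\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the Hassett--Keel program in genus four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ascher, DeVleming, Liu and Wang showed that every log canonical model of $\ocM_4$ is the good moduli space of a stack of curves. We give a short proof of their theorem. All the stacks in the range $\frac59\le\alpha<\frac23$ are found inside one stack of curves, whose good moduli space is the Chow quotient of canonical curves. The tools are \'etale slices at two curves and a criterion for good moduli spaces based on Hartogs' theorem. No moduli spaces of surfaces are used.
\end{abstract}

\maketitle
\tableofcontents

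\section{Introduction}

Let $\delta$ be the boundary divisor of the stack $\ocM_g$ of stable curves. The \emph{Hassett--Keel program} concerns the log canonical models
\[
\oM_g(\alpha)=\Proj\bigoplus_{m\ge0}H^0\big(\ocM_g,\lfloor m(K_{\ocM_g}+\alpha\delta)\rfloor\big),\qquad \alpha\in[0,1]\cap\bQ .
\]
Its aim is to realize each of them as a moduli space of curves.

For $\alpha>\frac23-\epsilon$ this was done by Hassett--Hyeon \cite{HH09,HH13} and by Alper--Fedorchuk--Smyth--van der Wyck \cite{AFSvdW,AFS17a,AFS17b}; see also \cite{HL14} for $g=4$. For $g=4$ and $\alpha\le\frac59$, the models were constructed as GIT quotients by Fedorchuk \cite{Fed12} and by Casalaina-Martin--Jensen--Laza \cite{CMJL12,CMJL14}. Ascher--DeVleming--Liu--Wang \cite{ADLW} closed the gap between the two ranges. This paper gives a new proof of their main result, which reads as follows. We write $\ocM_4(b,a)$ and $\oM_4(b,a)$ for a stack and a space that are constant for $a<\alpha<b$.

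\begin{thm}[{\cite[Theorem 1.1]{ADLW}}]\label{thm:main}
Let $\alpha\in[\frac59,\frac23)$ be rational. The $\alpha$-stable curves of Definition \ref{def:alpha} are projective lci curves of genus four with ample canonical bundle. They form a smooth algebraic stack $\ocM_4(\alpha)$ of finite type with affine diagonal, and the projective variety $\oM_4(\alpha)$ is its good moduli space. These stacks are related by open immersions, which induce projective birational morphisms:
\[
\begin{tikzcd}[column sep=small]
\ocM_4(\frac23,\frac{19}{29})\ar[r,hook]\ar[d]&\ocM_4(\frac{19}{29})\ar[d]&\ocM_4(\frac{19}{29},\frac59)\ar[l,hook']\ar[r,hook]\ar[d]&\ocM_4(\frac59)\ar[d]&\ocM_4(\frac59,\frac{23}{44})\ar[l,hook']\ar[d]\\
\oM_4(\frac23,\frac{19}{29})\ar[r,"\rho"]&\oM_4(\frac{19}{29})&\oM_4(\frac{19}{29},\frac59)\ar[l,"\cong"']\ar[r,"\sigma"]&\oM_4(\frac59)&\oM_4(\frac59,\frac{23}{44})\ar[l]
\end{tikzcd}
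\]
\begin{itemize}
\item The morphism $\rho$ contracts the divisor $\Delta_2$, whose members are two genus two curves joined at non-Weierstrass points. Its image is the point represented by the curves with a separating $A_5$ singularity.
\item The morphism $\sigma$ contracts three loci. Elliptic triboroughs go to the point represented by the curves with $D_4$ singularities. Hyperelliptic curves go to the point represented by the hyperelliptic ribbon. Curves with a tacnode at the vertex of a quadric cone sweep out a curve $\Gamma\subset\oM_4(\frac59)$.
\end{itemize}
\end{thm}

Together with the earlier work, this describes the whole program.

\begin{thm}[{\cite[Theorem 1.2]{ADLW}}]\label{thm:full}
The walls of the Hassett--Keel program in genus four are the numbers $\alpha_1>\dots>\alpha_9$ of Table \ref{tab:walls}, and the curves change as recorded there. At each wall there are open immersions
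\[
\ocM_4(\alpha_{i-1},\alpha_i)\hookrightarrow\ocM_4(\alpha_i)\hookleftarrow\ocM_4(\alpha_i,\alpha_{i+1}),
\]
which induce morphisms $\oM_4(\alpha_{i-1},\alpha_i)\to\oM_4(\alpha_i)\leftarrow\oM_4(\alpha_i,\alpha_{i+1})$ of good moduli spaces. Here $\alpha_0=1$. For $i=9$ the middle space is a point and the right-hand terms are empty.
\end{thm}

\begin{table}[ht]\renewcommand{\arraystretch}{1.3}
\caption{The walls in genus four. The superscripts distinguish separating from non-separating singularities.}\label{tab:walls}
\small
\begin{tabular}{|c|c|l|l|}\hline
$i$&$\alpha_i$&\textbf{What disappears}&\textbf{What appears}\\ \hline\hline
1&$9/11$&elliptic tails&$A_2$\\
2&$7/10$&elliptic bridges&$A_3$\\
3&$2/3$&Weierstrass genus two tails&$A_4$\\ \hline
4&$19/29$&all other genus two tails&$A_5^{\rm sep}$\\
5&$5/9$&tacnodes joining conjugate points&$A_5^{\rm nsep}$\\
&&hyperelliptic curves&$A_6$, $A_7^{\rm nsep}$, $A_8$, $A_9$\\
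&&elliptic triboroughs&$D_4$\\ \hline
6&$23/44$&cusps with hyperelliptic normalization&$A_7^{\rm sep}$\\
7&$1/2$&nodes with hyperelliptic normalization&double conic and transversal conic\\
8&$29/60$&the Gieseker--Petri divisor&triple conic\\
9&$8/17$&all curves&(terminal model)\\ \hline
\end{tabular}
\end{table}

\subsection{Method of proof}
We start from the same two known models as \cite{ADLW}. These are the stack $\sB=\ocM_4(\frac23-\epsilon)$, with its projective good moduli space $B$, and the Chow quotient $Y\cong\oM_4(\frac59)$. The proof has three steps.

\begin{enumerate}
\item The stack $\sX$ of curves with Chow semistable canonical cycle has good moduli space $Y$ (Theorem \ref{thm:X}). The key point is that the hyperelliptic locus has codimension two. Hartogs' theorem then forces an \'etale slice at the hyperelliptic ribbon to be finite.
\item Every curve of $\sB$ either lies in $\sX$ or belongs to an explicit family $D_{a,b}$ of unions of two genus two curves (Theorem \ref{thm:B}). This is read off from the canonical map.
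\item Adding all the curves $D_{a,b}$ to $\sX$ does not change the good moduli space (Theorem \ref{thm:Z}). This follows from the torus weights on the deformation space of $D_{0,0}$.
\end{enumerate}

The result is a stack $\sZ\supset\sB$ with good moduli space $Y$, and hence a morphism $B\to Y$. Each stack of Theorem \ref{thm:main} with $\alpha\ge\frac59$ agrees locally over $Y$ with one of $\sB$, $\sX$ and $\sZ$. Its good moduli space is therefore glued from open subsets of $B$ and $Y$, and properness needs no further argument.

\subsection{Relation to earlier work}
To our knowledge, \cite{ADLW} contains the only earlier proof. It treats separating $A_5$ and $D_4$ singularities through K-moduli, KSBA moduli and boundary polarized Calabi--Yau moduli of surface pairs, and it also uses Kond\=o's ball quotient. None of these theories is needed here. We also avoid the tangent space computation at the hyperelliptic ribbon, the general existence theorems for good moduli spaces, and the analysis of the closed points of $\sB$. The one additional result we quote is the canonical embedding theorem of \cite{CFHR}. The further theorems of \cite{ADLW}, on higher genus and on Calabi--Yau pairs, are not addressed.

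No result of \cite{ADLW} is assumed, but several ideas come from it. They are the stack $\sX$ and its study through framed curves, the description of its points by means of the Hilbert--Chow morphism, and the curve $D_{0,0}$. The gluing along the Chow stable locus and the Nakai--Moishezon argument in Proposition \ref{prop:ample} are also taken from there. Section \ref{sec:tails} is an instance of the local variation of GIT of \cite{AFSvdW}, and the character computation giving $\frac{19}{29}$ is due to \cite{AFS16}. What is new is the criterion in Proposition \ref{prop:criterion}, the direct proof that $\sB\subset\sZ$, and the use of the single stack $\sZ$.

Two recent papers treat related questions in all genera. Tasin--Viviani \cite{TV26} study $\alpha$-stability as a $\Theta$-stability condition. Gori--Modin--Pernice \cite{GMP26} construct proper, non-projective moduli spaces of curves with $A_{\le5}$ singularities. We use neither.

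\section{Preliminaries}

The ground field $k$ is algebraically closed of characteristic zero. Results quoted over $\mathbb C$ hold over $k$ by the Lefschetz principle. Curves are proper, connected and of pure dimension one, and genus means arithmetic genus. A singularity is \emph{separating} if normalizing it disconnects the curve.

\subsection{Stacks of curves}\label{sec:curves}
In the algebraic stack of all curves, consider the open substack of lci curves $C$ of genus four with $h^0(\cO_C)=1$, ample $\omega_C$ and unobstructed deformations. Let $\cU$ be its connected component containing $\cM_4$. It is smooth and irreducible of dimension $9$. Its diagonal is affine because the curves are canonically polarized. Let $\lambda$ be the Hodge class on $\cU$, and let $\delta_0,\delta_1,\delta_2$ be the closures of the boundary divisors of $\ocM_4$. Put
\[
\delta=\delta_0+\delta_1+\delta_2,\qquad L_\alpha=13\lambda-(2-\alpha)\delta .
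\]
The restriction of $L_\alpha$ to $\ocM_4$ is $K_{\ocM_4}+\alpha\delta$ \cite[\S3.E]{HM98}.

A reduced lci curve is unobstructed and smoothable, and its deformation space is smooth over the product of the deformation spaces of its singularities. So $\cU$ contains every such curve of genus four with $\omega_C$ ample. It also contains the following curves, whether or not they are reduced.

\begin{itemize}
\item \emph{Complete intersections}, always of a quadric and a cubic in $\bP^3$.
\item \emph{Hyperelliptic curves}, that is, the double covers $z^2=F$ of $\bP^1$ with $F$ in $V_\hyp=H^0(\bP^1,\cO(10))$. Here $\omega_C$ is the pullback of $\cO(3)$, and the canonical map is the double cover of a twisted cubic. The curve $R_\hyp$ given by $F=0$ is the \emph{hyperelliptic ribbon}.
\item \emph{Ribbons} \cite{BE95}, that is, the square-zero extensions of $\bP^1$ by $\cO(-5)$. Over a $k$-algebra $R$, such extensions are classified by $V_\rib\otimes R$, where $V_\rib=H^1(\bP^1,T_{\bP^1}(-5))\cong k^2$. Only the zero class gives $R_\hyp$.
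\end{itemize}

Indeed, curves of the first two kinds are limits of smooth curves. They are unobstructed because their normal bundles, in $\bP^3$ and in the total space of $\cO(5)$, have no $H^1$. Rescaling $\cO(-5)$ makes the last two families equivariant for a $\bG_m$-action, of weight $2$ on $V_\hyp$ and of weight $1$ on $V_\rib$. In particular every ribbon specializes to $R_\hyp$, and so lies in $\cU$.

Let $C$ be a reduced curve with planar singularities. A \emph{subcurve} $Z$ is a union of some, but not all, of its components, and it need not be connected. Write $Z^c$ for the complementary subcurve and $Z\cdot Z^c$ for the length of $Z\cap Z^c$. With $g(Z)=1-\chi(\cO_Z)$, adjunction gives
\begin{equation}\label{eq:adj}
\deg\omega_C|_Z=2g(Z)-2+Z\cdot Z^c .
\end{equation}
We call $C$ \emph{$m$-connected} if $Z\cdot Z^c\ge m$ for every subcurve $Z$. Thus $C$ is $2$-connected exactly when it has no separating node.

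\begin{thm}[{\cite[Theorems 3.3 and 3.6]{CFHR}}]\label{thm:CFHR}
Let $C$ be a reduced curve of positive genus with planar singularities. If $C$ is $2$-connected, then $\omega_C$ is base point free. If $C$ is $3$-connected, then either $\omega_C$ is very ample or $C$ is a finite flat double cover of $\bP^1$.
\end{thm}

\subsection{Good moduli spaces and slices}
We use the following facts from \cite{Alp13}. A good moduli space morphism is surjective, closed, and universal for maps to algebraic spaces. The notion is stable under base change and can be checked on an fpqc cover of the target. The good moduli space of a normal stack is normal. On a stack of finite type, a $\bQ$-line bundle descends to the good moduli space if and only if the identity component of the stabilizer of each closed point acts trivially on its fiber.

\begin{thm}[{\cite{AHR20}; for (2) see also \cite{Ryd20}}]\label{thm:luna}
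Let $\cX$ be a smooth algebraic stack over $k$ with affine diagonal.
\begin{enumerate}
\item Let $x\in\cX(k)$ have reductive stabilizer $G$ and tangent space $T$. There are an affine scheme $W$, \'etale over $T\git G$, and an affine \'etale morphism
\[
g\colon\cW=[\Spec A/G]\to\cX,\qquad \Spec A=T\times_{T\git G}W,
\]
which sends a fixed point $w=(0,\bar w)$ to $x$ and induces the identity on $G$ and $T$. We call this a \emph{slice} at $x$. Note that $W=\Spec A^G$.
\item (Luna's fundamental lemma.) Let $\cX'\to\cX$ be an \'etale, separated, representable morphism of stacks of finite type, with good moduli spaces $X'$ and $X$. Suppose that it sends a closed point $x'$ to a closed point and is bijective on the stabilizer of $x'$. After replacing $X'$ by an open neighborhood of the image of $x'$, the morphism $X'\to X$ is \'etale and $\cX'=\cX\times_XX'$.
\end{enumerate}
\end{thm}

\subsection{The stack after the third wall}
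We recall the terminology of \cite[\S2]{AFSvdW}. An \emph{elliptic tail}, respectively a \emph{Weierstrass tail}, is a reduced double cover of $\bP^1$ of genus one, respectively two, marked at a smooth ramification point. An \emph{elliptic bridge} is a reduced double cover of genus one, marked at the two points of an unramified fiber. An \emph{elliptic chain} of length $r$ consists of $r$ elliptic bridges joined end to end by tacnodes, and has genus $2r-1$. Replacing the last bridge by a Weierstrass tail gives a \emph{Weierstrass chain}, of genus $2r$.

A curve $C$ contains an \emph{$A_i$-attached} (or \emph{$A_i/A_j$-attached}) tail or chain $E$ if there is a finite morphism $E\to C$ that is an open immersion away from the marked points and sends these to singularities of the stated types. The two ends of a chain may have the same image.

\begin{thm}[\cite{AFSvdW,AFS17a,AFS17b}]\label{thm:AFS}
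Let $\sB=\ocM_4(\frac23-\epsilon)$ consist of the curves in $\cU$ that have only $A_{\le4}$ singularities and contain none of the following:
\begin{itemize}
\item an $A_1$-, $A_3$- or $A_4$-attached elliptic tail;
\item an $A_1/A_1$-, $A_1/A_4$- or $A_4/A_4$-attached elliptic chain;
\item an $A_1$-attached Weierstrass chain.
\end{itemize}
Then $\sB$ is open in $\cU$, is of finite type, and has a projective good moduli space $B$. For every rational $\beta<\frac23$ close enough to $\frac23$, the class $L_\beta$ descends to an ample class on $B$.
\end{thm}

\subsection{Chow stability and VGIT}
Let $\Chow$ be the closure of the locus of canonical curves of genus four in the Chow variety of $\bP^3$. Let $Y=\Chow^{\rm ss}\git\PGL_4$, and let $Y^{\rm s}\subset Y$ be the stable locus. For a complete intersection $C$, we denote by $Q$ the unique quadric containing it.

\begin{thm}[{\cite[\S1.1, Theorem 3.1, \S4]{CMJL12}; see also \cite[\S3.1]{CMJL14}}]\label{thm:CMJL}\leavevmode
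\begin{enumerate}
\item We have $Y\cong\oM_4(\frac59)$, so $Y$ is normal. On the space of complete intersections, the Chow polarization is a positive multiple of $9\lambda-\delta=\frac9{13}L_{5/9}$.
\item The doubled twisted cubics are semistable. Every other semistable cycle is a reduced complete intersection with singularities of types $A_k$ and $D_4$. A reduced complete intersection on a pair of planes is semistable if and only if it meets their common line in three distinct points. It is then called an \emph{elliptic triborough}.
\item A complete intersection with $Q$ irreducible and with only $A_{\le4}$ singularities is semistable. It is stable unless it has an $A_3$ or $A_4$ singularity at the vertex of $Q$. There are no other stable cycles.
\item The set $Y\setminus Y^{\rm s}$ is the disjoint union of two points $y_0,y_D$ and a rational curve $\Gamma$. The polystable curve over $y_0$ is a chain $C_{2A_5}$ of three smooth rational curves joined by two $A_5$ singularities. The one over $y_D$ has $D_4$ singularities. One point $y_R\in\Gamma$ represents the doubled twisted cubic, and the other points of $\Gamma$ represent curves with an $A_5$ singularity.
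\item Elliptic triboroughs, and semistable curves with a $D_4$ singularity, lie over $y_D$. A curve as in (3) lies over $\Gamma\setminus\{y_R\}$ if it has an $A_3$ singularity at the vertex, and over $y_R$ if it has an $A_4$ singularity there.
\end{enumerate}
\end{thm}

For an $A_4$ singularity at the vertex, \cite{CMJL12} also requires in (3) that $C$ contain no line. This is automatic, since every line on the cone passes through the vertex and $A_4$ is unibranch. In (5), a curve on a cone cannot lie over $y_0$ because the quadric of $C_{2A_5}$ is smooth.

\begin{thm}[{\cite[Main Theorem and Theorem 6.3]{CMJL14}}]\label{thm:VGIT}
For $\frac8{17}\le\alpha<\frac59$, the varieties $\oM_4(\alpha)$ are the good moduli spaces of GIT quotient stacks $\ocM_4(\alpha)$ of $(2,3)$-subschemes of $\bP^3$. Their wall crossings are rows 6--9 of Table \ref{tab:walls}. The stack $\ocM_4(\frac59,\frac{23}{44})$ is the quotient by $\PGL_4$ of an open set of Chow semistable complete intersections.
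\end{thm}

\section{Curves with Chow semistable canonical cycle}\label{sec:X}

The curves in $\cU$ with base point free $\omega_C$ form an open substack. A \emph{frame} of such a curve is a basis of $H^0(\omega_C)$ up to a scalar, and it defines a finite morphism $\varphi\colon C\to\bP^3$. The stack of framed curves is smooth and irreducible, so the cycles $\varphi_*[C]$ define a morphism from it to $\Chow$ \cite[\S I.3]{Kol96}. Let $\sY$ be the preimage of $\Chow^{\rm ss}$. Then $\sX=[\sY/\PGL_4]$ is an open substack of $\cU$, equipped with a morphism $\phi\colon\sX\to Y$. This section proves the following.

\begin{thm}\label{thm:X}
The stack $\sX$ is of finite type. Its points are the reduced Chow semistable complete intersections, the hyperelliptic curves and the ribbons. The morphism $\phi$ is a good moduli space, and $L_{5/9}|_{\sX}=\phi^*H$ for an ample class $H$ on $Y$.
\end{thm}

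\subsection{A criterion for good moduli spaces}
An \emph{arc} is a morphism from $\Spec k[[t]]$. Its \emph{center} is the image of the closed point.

\begin{prop}\label{prop:criterion}
Let $\cX$ be a smooth irreducible algebraic stack of finite type with affine diagonal, and let $f\colon\cX\to S$ be a morphism to a normal variety. Suppose that $f$ is an isomorphism over an open set $S^0$, and that the complement of $\cX^0=f^{-1}(S^0)$ has codimension at least two. Let $x\in\cX(k)$ have reductive stabilizer, and assume the following.
\begin{itemize}
\item[$(*)$] Every arc in the fiber $f^{-1}(f(x))$ with center $x$ is the image, under some morphism $[V/\bG_m]\to\cX$, of an arc centered at the origin of a representation $V$ with positive weights.
\end{itemize}
Then $f$ is a good moduli space over a neighborhood of $f(x)$.
\end{prop}

\begin{proof}
Choose a slice $g\colon\cW=[\Spec A/G]\to\cX$ at $x$. The morphism $f\circ g$ factors through a morphism $h\colon W\to S$.

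We first show that $\bar w$ is isolated in its fiber of $h$. Let $P\subset\Spec A$ be the fiber over $f(x)$. Take $u\in A^G$ and an arc $\gamma$ in $P$ with center $w$. Apply $(*)$ to $g\circ\gamma$, and write
\[
[V/\bG_m]\times_{\cX}\cW=[V'/\bG_m],
\]
where $V'\to V$ is affine, \'etale and equivariant. As an arc in $\cW$, $\gamma$ lifts to an arc in $V'$ whose center $v'$ lies over the origin. That fiber is finite, so $\bG_m$ fixes $v'$, and $\widehat\cO_{V',v'}=\widehat\cO_{V,0}$ equivariantly. This ring has only constant invariants. Since $u$ pulls back to an invariant function on $V'$, it is constant along $\gamma$. It follows that every component of $P$ through $w$ maps to $\bar w$. The union of the other components is closed, $G$-invariant and misses the fixed point $w$. Its image in $W$ is therefore closed and misses $\bar w$, which proves the claim.

The conclusion is \'etale local on $S$. By \cite[Tag 02LK]{Stacks}, we may replace $S$ by a connected affine \'etale neighborhood of $f(x)$, and $W$ by a non-empty open and closed subscheme of its base change, so that $h$ becomes finite.

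We now show that $g$ is finite. The stack $g^{-1}(\cX^0)$ is affine over $S^0$, so it is a scheme and equals its good moduli space $h^{-1}(S^0)$. Hence $g$ is finite \'etale over $\cX^0$. Let $j\colon\cX^0\to\cX$ be the inclusion. Hartogs' theorem on $\cW$ gives
\[
g_*\cO_{\cW}=j_*\big((g_*\cO_{\cW})|_{\cX^0}\big).
\]
The right side is the reflexive extension of a vector bundle, so it is coherent. As $g$ is affine, it is finite. Being also \'etale, it is surjective.

By the trace map, every quasi-coherent sheaf $\mathcal F$ on $\cX$ is functorially a direct summand of $g_*g^*\mathcal F$. Since $\Gamma(\cW,-)$ is exact, so is $\Gamma(\cX,-)$. Finally, $\Gamma(\cX,\cO_{\cX})$ lies in the function field of $S$ and in the finite $\cO(S)$-algebra $\cO(W)$. By normality it equals $\cO(S)$.
\end{proof}

\subsection{Hyperelliptic curves and ribbons}
Fix a twisted cubic $\Theta\subset\bP^3$ and identify it with $\bP^1$. A hyperelliptic curve has a unique frame for which $\varphi$ is the given double cover of $\Theta$. For a ribbon $C$, the restriction $H^0(\omega_C)\to H^0(\omega_C|_{\bP^1})$ is bijective, because this open condition holds for $R_\hyp$. So a ribbon has a unique frame for which $\varphi|_{\bP^1}$ is the inclusion of $\Theta$. These frames exist in families and give morphisms
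\[
\iota_\hyp\colon[V_\hyp/\bG_m]\to\sY,\qquad \iota_\rib\colon[V_\rib/\bG_m]\to\sY .
\]
Both send the origin, and no other point, to the framed curve $x_\Theta=(R_\hyp\to\Theta)$. Its stabilizer is the automorphism group $\bG_m$ of the square-zero $\cO_{\bP^1}$-algebra $\cO\oplus\cO(-5)$.

\begin{lem}\label{lem:double}
Let $R$ be $k$ or $k[[t]]$. An $R$-point of $\sY$ whose cycle is constantly $2\Theta$ factors through $\iota_\hyp$ or $\iota_\rib$.
\end{lem}

\begin{proof}
The total space $C$ of the family is Cohen--Macaulay. Each of its components is finite over $\Theta_R=\bP^1_R$ and maps onto it. The degrees, counted with multiplicity, add up to two.

If $C$ is reduced, then $\varphi$ factors through a finite morphism $C\to\bP^1_R$ of degree two. This morphism is flat because the target is regular. The trace splits $\varphi_*\cO_C$ as the sum of $\cO$ and a line bundle, which is $\cO(-5)$ since the genus is four. So $C$ has an equation $z^2=F$ with $F\in V_\hyp\otimes R$.

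Otherwise $C$ is irreducible of multiplicity two. Then $C_{\rm red}\to\bP^1_R$ is finite and birational, hence an isomorphism. The nilradical $\cI$ has square zero at the generic point, and thus everywhere. It is the kernel of $\cO_C\to\cO_{C_{\rm red}}$, so it is a maximal Cohen--Macaulay module of rank one on $\bP^1_R$. It is therefore a line bundle, again equal to $\cO(-5)$. So $C$ is given by a class in $V_\rib\otimes R$.

In both cases the frame is the one described above.
\end{proof}

\subsection{Existence of the good moduli space}

\begin{proof}[Proof of Theorem \ref{thm:X}]
Let $U$ be the open subscheme of the Hilbert scheme formed by the Chow semistable complete intersections. It is smooth, and adjunction identifies it with an open substack of $\sY$.

Suppose that the cycle of a point of $\sY$ is a reduced complete intersection $C'$. Then $C\to C'$ is a finite birational morphism between reduced curves of the same genus, so it is an isomorphism. Together with Theorem \ref{thm:CMJL}(2) and Lemma \ref{lem:double}, this gives the list of points of $\sX$. In particular $\sX$ is of finite type. The curves with non-reduced cycle form a locus of dimension $7$, hence of codimension two.

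Next we check that $U\to\Chow^{\rm ss}$ is proper. Let $C$ be a flat limit of complete intersections whose cycle is semistable. We must show that $C\in U$. If the cycle is a reduced complete intersection $C'$, then $C\supset C'$, and equality follows from the Hilbert polynomial. Suppose instead that it is a doubled twisted cubic. By semicontinuity, $C$ lies on a quadric and on a cubic that is not a multiple of it. The quadric contains a twisted cubic, so it is irreducible. Thus $C$ is contained in a complete intersection, and again equality holds.

Let $S$ be the normalization of $\Chow^{\rm ss}$, and let $S^0\subset S$ be the locus of reduced cycles. The cycle map lifts to $f\colon\sY\to S$. By the last two paragraphs, $f$ is surjective, and $f^{-1}(S^0)\subset U$ maps bijectively to $S^0$. So $f$ is an isomorphism over $S^0$ by Zariski's main theorem.

A fiber of $f$ over $S\setminus S^0$ is non-empty and closed, so by Lemma \ref{lem:double} it contains a point $x_\Theta$. The same lemma verifies $(*)$ at $x_\Theta$. By Proposition \ref{prop:criterion}, $f$ is a good moduli space. Hence so is the composition
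\[
\sX\to[S/\PGL_4]\to S\git\PGL_4 .
\]
The last space is the normalization of $Y$, which is $Y$ itself. Finally, Theorem \ref{thm:CMJL}(1) gives $L_{5/9}=\phi^*H$ on $[U/\PGL_4]$, whose complement in $\sX$ has codimension two.
\end{proof}

\section{Canonical models of curves with \texorpdfstring{$A_{\le4}$}{A<=4} singularities}\label{sec:B}

For $a=(a_2,\dots,a_6)\in\bA^5$, let $E_a$ be the double cover of $\bP^1$ with equation
\[
z^2=x^6+a_2x^4+a_3x^3+a_4x^2+a_5x+a_6 .
\]
It has genus two, and the covering is its canonical map. It has an $A_5$ singularity if $a=0$, and only $A_{\le4}$ singularities otherwise. Mark the point over $x=\infty$ at which $z/x^3=1$. Let $D_{a,b}\in\cU$ be obtained by joining $E_a$ and $E_b$ in a node at their marked points. The goal of this section is the following description of $\sB$.

\begin{thm}\label{thm:B}
The points of $\sB$ are the curves of $\sX$ with only $A_{\le4}$ singularities and the curves $D_{a,b}$ with $a\ne0$ and $b\ne0$.
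\end{thm}

\subsection{Subcurves of genus one}

\begin{lem}\label{lem:Xconn}
A reduced curve $C\in\sX$ is $3$-connected. If it is the union of two complementary connected subcurves of genus one, then these meet in three distinct points.
\end{lem}

\begin{proof}
A reducible hyperelliptic curve consists of two smooth rational curves meeting with length five. So we may assume that $C$ is a complete intersection. A reduced space curve of degree $1$, $2$ or $3$ has genus at most $0$, $0$ or $1$ respectively. One of $Z$ and $Z^c$ has degree at most three, so \eqref{eq:adj} gives $Z\cdot Z^c\ge3$. If both have genus one, then both have degree three and are plane cubics. Then $Q$ is a pair of planes, and Theorem \ref{thm:CMJL}(2) applies.
\end{proof}

We will use a consequence of Riemann--Roch. Let $Z$ be a reduced curve with trivial $\omega_Z$, and let $q_1,q_2$ be smooth points with $q_1+q_2$ ample. Then $|q_1+q_2|$ is a base point free pencil. It makes $Z$ an elliptic bridge if $q_1\ne q_2$, and an elliptic tail if $q_1=q_2$.

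\begin{lem}\label{lem:genusone}
If $C\in\sB$ and $Z\subset C$ is a connected subcurve of genus one, then $Z\cdot Z^c\ge3$.
\end{lem}

\begin{proof}
Since $C$ has only double points, $D=Z\cap Z^c$ is a divisor in the smooth locus of $Z$. The bundle $\omega_Z(D)=\omega_C|_Z$ is ample. If $\deg D=1$, then $Z$ is irreducible and is an $A_1$-attached elliptic tail, which is excluded.

Suppose that $\deg D=2$. If $Z$ has a separating node, then ampleness forces all of $D$ onto the side of genus zero, and the other side contradicts the first case. So $\omega_Z$ is base point free of degree zero by Theorem \ref{thm:CFHR}, hence trivial. Then $Z$ is an $A_1/A_1$-attached elliptic bridge or an $A_3$-attached elliptic tail. Both are excluded.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}\leavevmode

\emph{Step 1. A curve $C\in\sB$ with a separating node $p$ is some $D_{a,b}$.} By ampleness and Lemma \ref{lem:genusone}, both sides of $p$ have genus two. Let $E$ be one of them. A separating node of $E$ would cut it into two parts of positive genus, again by ampleness, and the part not containing $p$ would contradict Lemma \ref{lem:genusone}. So $E$ is $2$-connected and $\omega_E$ is base point free.

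Suppose that $\omega_E$ has degree zero on a component. That component contains $p$. By \eqref{eq:adj} it has genus zero and meets the rest of $E$ with length two. The rest of $E$ is then connected of genus one, contrary to Lemma \ref{lem:genusone}.

Hence $|\omega_E|$ makes $E$ a double cover of $\bP^1$. It is unramified at $p$, because $C$ has no $A_1$-attached Weierstrass tail. Placing $p$ over $\infty$, rescaling $z$ and translating $x$ gives $(E,p)\cong E_a$. We have $a\ne0$ because $C$ has no $A_5$ singularity.

\smallskip
\emph{Step 2. A curve $C\in\sB$ without separating nodes lies in $\sX$.} If $Z\cdot Z^c=2$, then $Z$ and $Z^c$ are connected. By \eqref{eq:adj} their genera are positive and add up to three, which contradicts Lemma \ref{lem:genusone}. So $C$ is $3$-connected. By Theorem \ref{thm:CFHR}, it is either hyperelliptic, and then lies in $\sX$, or canonically embedded in $\bP^3$.

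In the second case $h^0(\omega_C^2)=9$ and $h^0(\omega_C^3)=15$. So $C$ lies on a quadric $Q$ and on a cubic that is not a multiple of $Q$. If $Q$ is irreducible, then $C$ equals their intersection, by the Hilbert polynomial. It is semistable by Theorem \ref{thm:CMJL}(3).

Otherwise $Q$ is a union of two distinct planes meeting in a line $\ell$. By \eqref{eq:adj}, a plane subcurve $Z$ of degree $d$ has $Z\cdot Z^c=d(4-d)$, so $d\le3$. Thus $C$ is a union of two plane cubics $Z_1,Z_2$ not containing $\ell$, and $Z_1\cdot Z_2=3$. It follows that $Z_1\cap\ell=Z_2\cap\ell$ as schemes. The two cubic equations therefore glue, and $C$ is a complete intersection. As $C$ has only $A_{\le4}$ singularities, $Z_1$ and $Z_2$ meet in three nodes, or in a node and a tacnode. In the latter case each $Z_i$ is an elliptic bridge, and $C$ is an $A_1/A_1$-attached elliptic chain of length two. So there are three nodes, and $C$ is semistable by Theorem \ref{thm:CMJL}(2).

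\smallskip
\emph{Step 3. The listed curves lie in $\sB$.} Suppose that one of them, $C$, contains a tail or chain excluded in Theorem \ref{thm:AFS}.

Assume first that it covers $C$. It is then an $A_4$-attached elliptic tail, an $A_4/A_4$-attached elliptic chain, or an elliptic chain whose ends meet in a node. The genus of $C$ is $3$, $2r+3$ or $2r$ respectively. So $C$ consists of two genus one curves meeting in a node and a tacnode. Such a curve is not in $\sX$, by Lemma \ref{lem:Xconn}. It is not a $D_{a,b}$, since it has no separating node.

Otherwise the image is a subcurve $Z$ with $Z\cdot Z^c\le2$. By Lemma \ref{lem:Xconn}, $C=D_{a,b}$. The two components of a reducible $E_a$ meet with length three, so $Z$ is $E_a$ or $E_b$. The only excluded configuration whose image has genus two and is attached at one node is a Weierstrass tail. But any degree two map $E_a\to\bP^1$ is the canonical map, which is unramified at the marked point. This is a contradiction. \qed

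\section{Genus two tails and separating \texorpdfstring{$A_5$}{A5} singularities}\label{sec:tails}

We now enlarge $\sX$ so that it contains $\sB$.

\begin{thm}\label{thm:Z}
The curves of $\sX$ and the curves $D_{a,b}$, for all $a,b\in\bA^5$, form an open substack $\sZ\subset\cU$ of finite type. The morphism $\phi$ extends to a good moduli space $\phi\colon\sZ\to Y$. A curve of $\sZ$ lies over $y_0$ if and only if it has a separating node or a separating $A_5$ singularity. Each singularity of such a curve is an $A_{\le4}$ or a separating $A_5$.
\end{thm}

\subsection{The slice at \texorpdfstring{$D_{0,0}$}{D(0,0)}}\label{sec:slice}
An $A_5$ singularity is the union of two smooth branches along subschemes of length three. The restriction map $\Aut(\bP^1,0)\to\Aut(\Spec k[t]/t^3)$ is bijective. So there is exactly one way, up to unique isomorphism, to attach a $\bP^1$ by an $A_5$ singularity at a given smooth point of a curve. This has three consequences.

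\begin{enumerate}
\item[(a)] The curve $C_{2A_5}$ is the only chain of three smooth rational curves joined by two $A_5$ singularities, and $\Aut(C_{2A_5})=\bG_m\rtimes\bZ/2$.
\item[(b)] The curve $D_{0,0}$ is a chain of four smooth rational curves with singularities $A_5,A_1,A_5$, and its automorphism group is $G=\bG_m^2\rtimes\bZ/2$.
\item[(c)] The curves obtained by attaching a $\bP^1$ in this way to a smooth curve of genus two form an irreducible family.
\end{enumerate}

The action $(x,z,a_i)\mapsto(sx,s^3z,s^ia_i)$ of $\bG_m$ on the family $E_a$ makes $D_{a,b}$ a family over $[\bA^{10}/\bG_m^2]$. At the origin it gives the torus of $G$.

The tangent space $T$ of $\cU$ at $D_{0,0}$ has dimension $9+\dim G=11$. It surjects equivariantly onto the first order deformations of the three singularities, which have dimension $5+5+1$. Those of the node form the tensor product of the tangent lines to its branches, and $1/x$ is a coordinate on each branch. So $T$ has coordinates $(a,b,n)$ in which
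\begin{equation}\label{eq:weights}
(s,t)\cdot(a_i,b_i,n)=(s^ia_i,\ t^ib_i,\ s^{-1}t^{-1}n).
\end{equation}
A monomial is invariant under the torus exactly when its weighted degrees in $a$ and in $b$ both equal the exponent of $n$. Therefore
\begin{equation}\label{eq:inv}
k[T][1/n]^G=k[T]^G,
\end{equation}
and the fiber of $T\to T\git G$ through the origin is
\[
T_0=\{a=0\}\cup\{b=0\}\cup\{n=0\}.
\]

Let $g\colon\cW=[\Spec A/G]\to\cU$ be a slice at $D_{0,0}$. To \emph{shrink} $W$ means to replace it by an affine open neighborhood of $\bar w$. We shrink it so that $\bar w$ is the only point over the image of the origin. The fiber of $\Spec A\to W$ over $\bar w$ is then $T_0$, and it contains the whole divisor $n=0$ of $\Spec A$.

\begin{lem}\label{lem:nullcone}
The curves parameterized by $T_0$ have only $A_{\le4}$ and separating $A_5$ singularities. An $A_5$ occurs if and only if $a=0$ or $b=0$. The curves on $\{n=0\}$ are exactly the curves $D_{a,b}$, and the curve at $(0,0,1)$ is $C_{2A_5}$.
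\end{lem}

\begin{proof}
Every orbit in $T_0$ has the origin in its closure, so we may work near $w$. The locus along which the first $A_5$ singularity persists is smooth and invariant under the torus, and the $a_i$ span its conormal space. Its ideal in $k[[a,b,n]]$ is therefore generated by series with the same weights as the $a_i$. By \eqref{eq:weights}, such series lie in the ideal $(a_2,\dots,a_6)$. So this locus is $\{a=0\}$. In the same way, the second $A_5$ persists exactly along $\{b=0\}$, and the node exactly along $\{n=0\}$.

A persisting singularity can be normalized in the family, so it remains separating. An $A_5$ singularity that does not persist breaks into $A_{\le4}$ singularities. This proves the first two assertions. With (a), it also identifies the curve at $(0,0,1)$.

The family $D_{a,b}$ preserves the node, and its Kodaira--Spencer map at the origin is an isomorphism onto $\{n=0\}$. So this family and the family over $\{n=0\}$ are both versal for deformations of $D_{0,0}$ preserving the node. Each of them thus contains all members of the other that are close to the origin. By the torus action, they contain the same curves.
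\end{proof}

\subsection{Proof of Theorem \ref{thm:Z}}
Let $\cW^-\subset\cW$ be the open substack $n\ne0$. By \eqref{eq:inv}, the morphism $\cW^-\to W$ is also a good moduli space. Its closed point over $\bar w$ is the orbit of $(0,0,1)$, which maps to the closed point $C_{2A_5}$ of $\sX$. The image in $W$ of the closed set $\cW^-\setminus g^{-1}(\sX)$ therefore misses $\bar w$. We shrink $W$ so that $g(\cW^-)\subset\sX$. By Lemma \ref{lem:nullcone},
\[
\sZ=\sX\cup g(\cW),
\]
so $\sZ$ is open and of finite type. No $D_{a,b}$ lies in $\sX$, by Lemma \ref{lem:Xconn}. Hence $g^{-1}(\sX)=\cW^-$.

The stabilizer of $(0,0,1)$ has two components, and its identity component is the torus $st=1$. It injects into $\Aut(C_{2A_5})$ because $g$ is representable. By (a), this injection is bijective. We may thus apply Theorem \ref{thm:luna}(2) to $\cW^-\to\sX$. After shrinking, $W\to Y$ is \'etale, $\bar w$ is the only point over $y_0$, and
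\[
\cW^-=\sX\times_YW .
\]

The morphisms $\sX\to Y$ and $\cW\to W\to Y$ are defined on an \'etale cover of $\sZ$. They are compatible over the dense open substack $\sX$. Since $\sZ$ is smooth and $Y$ is separated, they descend to a morphism $\phi\colon\sZ\to Y$. It sends every $D_{a,b}$ to $y_0$.

The morphism $\cW\to\sZ\times_YW$ is \'etale and affine, and it is an isomorphism over the dense open substack $\sX\times_YW$. So it is an open immersion. The remaining points of the target are the pairs $(D_{a,b},\bar w)$, and these lie in the image. Therefore $\cW=\sZ\times_YW$, and $\phi$ is a good moduli space near $y_0$. Away from $y_0$ we have $\sZ=\sX$, and Theorem \ref{thm:X} applies.

The curves over $y_0$ are those of Lemma \ref{lem:nullcone}. It remains to show that any $C\in\sX$ with a separating $A_5$ singularity lies over $y_0$. Smoothing the other singularities of $C$ gives a curve of $\sX$ with two smooth components, whose genera add up to two. By Lemma \ref{lem:Xconn} the genera are $0$ and $2$. So $C$ lies in the closure in $\sX$ of the family (c), and for the same reason so does $C_{2A_5}$. No member of that family is Chow stable. The image of its closure is thus an irreducible subset of $Y\setminus Y^{\rm s}$ containing the isolated point $y_0$, so it equals $\{y_0\}$. \qed

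\subsection{Characters}
The open substack $\sZ$ contains no curve with a nodally attached elliptic tail, so it misses $\delta_1$. It meets $\delta_2$ in the prime divisor $\sZ\setminus\sX$, whose equation on the slice is $n=0$.

\begin{lem}[cf.\ \cite{AFS16}]\label{lem:weights}
Each factor of $\bG_m^2$ acts on the fibers of $\delta_2$ and $L_\alpha$ at $D_{0,0}$ with weights $-1$ and $29\alpha-19$ respectively. On $\sZ$ we have $L_{5/9}=\phi^*H+\frac{26}9\delta_2$.
\end{lem}

\begin{proof}
The weight of a divisor is that of its equation, so $\delta_2$ has weight $-1$. On the family $D_{a,b}$, the divisor $\delta_0$ is cut out by the product of the discriminants of the two sextics, so it has weight $30$. The basis $dx/z$, $x\,dx/z$ of $H^0(\omega_{E_0})$ has weights $2$ and $1$, so $\lambda$ has weight $3$. Hence $L_\alpha$ has weight $39-29(2-\alpha)=29\alpha-19$.

By Theorem \ref{thm:X}, $L_{5/9}-\phi^*H$ is a multiple of $\delta_2$. Its weight is $-\frac{26}9$, which determines the multiple.
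\end{proof}

\section{The log canonical models}\label{sec:models}

\subsection{Stacks and good moduli spaces}

\begin{defn}\label{def:alpha}
Let $\alpha\in[\frac59,\frac23)$. A curve is \emph{$\alpha$-stable} if it lies in $\sZ$ and satisfies the following condition.
\begin{itemize}
\item For $\alpha=\frac59$: it has no separating node.
\item For $\frac59<\alpha<\frac{19}{29}$: it has no separating node, and only $A_{\le4}$ and separating $A_5$ singularities.
\item For $\alpha=\frac{19}{29}$: it has only $A_{\le4}$ and separating $A_5$ singularities.
\item For $\frac{19}{29}<\alpha<\frac23$: it has only $A_{\le4}$ singularities.
\end{itemize}
We write $\ocM_4(\alpha)\subset\sZ$ for the locus of $\alpha$-stable curves.
\end{defn}

Cover $Y$ by the open sets $Y_1=Y\setminus\{y_0\}$ and $Y_2=Y^{\rm s}\cup\{y_0\}$, which meet in $Y^{\rm s}$. Over $Y^{\rm s}$ the stacks $\sB$, $\sX$ and $\sZ$ coincide, by Theorems \ref{thm:CMJL}(3) and \ref{thm:B}. By Theorems \ref{thm:B} and \ref{thm:Z}, $\ocM_4(\alpha)$ agrees over $Y_1$ and $Y_2$ with the following stacks.
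\begin{equation}\label{eq:charts}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
\alpha&\frac59&(\frac59,\frac{19}{29})&\frac{19}{29}&(\frac{19}{29},\frac23)\\ \hline
\text{over }Y_1&\sX&\sB&\sB&\sB\\
\text{over }Y_2&\sX&\sX&\sZ&\sB
\end{array}
\end{equation}

The inclusion $\sB\subset\sZ$ induces a projective morphism $\psi\colon B\to Y$, which is an isomorphism over $Y^{\rm s}$. Let $Y^+$ be obtained by gluing $\psi^{-1}(Y_1)$ to $Y_2$ along $Y^{\rm s}$. Then $\psi$ factors as
\[
B\xrightarrow{\ \rho\ }Y^+\xrightarrow{\ \sigma\ }Y .
\]
The morphism $\sigma$ is proper, since it is so over $Y_1$ and over $Y_2$. Thus $Y^+$ is a normal proper variety. The morphism $\rho$ is an isomorphism away from $y_0$, and $\rho^{-1}(y_0)$ is the image of the divisor $\delta_2\cap\sB$.

\begin{thm}\label{thm:stacks}
Each $\ocM_4(\alpha)$ is an open substack of $\cU$ of finite type. For $\alpha=\frac59$ it is $\sX$, with good moduli space $Y$. For $\frac59<\alpha\le\frac{19}{29}$ it has good moduli space $Y^+$. For $\frac{19}{29}<\alpha<\frac23$ it is $\sB$, with good moduli space $B$.
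\end{thm}

\begin{proof}
The assertions can be checked over $Y_1$ and over $Y_2$. There they follow from \eqref{eq:charts} and Theorems \ref{thm:AFS}, \ref{thm:X} and \ref{thm:Z}.
\end{proof}

\begin{rem}
The stacks of \cite[\S7.1]{ADLW} are also open in the stack of curves, and the description of their points given there agrees with \eqref{eq:charts}. So they are the same stacks. We do not use this fact.
\end{rem}

\subsection{Projectivity}

\begin{prop}\label{prop:ample}
For rational $\alpha\in[\frac59,\frac23)$, the class $L_\alpha$ descends to an ample class on the good moduli space of $\ocM_4(\alpha)$.
\end{prop}

\begin{proof}
The case $\alpha=\frac59$ is part of Theorem \ref{thm:X}. For the other cases, choose a rational $\beta>\max(\alpha,\frac{19}{29})$ such that $L_\beta$ descends to an ample class $M$ on $B$. Write
\[
L_{19/29}=\tau L_\beta+(1-\tau)L_{5/9},\qquad 0<\tau<1 .
\]

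The class $L_{19/29}$ on $\ocM_4(\frac{19}{29})$ descends to a class $N$ on $Y^+$. Over $Y_1$ this follows from the displayed formula. Over $Y_2$, the only closed point of $\sZ$ with infinite stabilizer is $D_{0,0}$, and the weights there vanish by Lemma \ref{lem:weights}. The same lemma gives
\[
\rho^*N=\tau M+(1-\tau)\psi^*H+\tfrac{26}9(1-\tau)\Delta_2 .
\]
Here $\Delta_2$ is the descent of $\delta_2$ to $B$, which exists because all the other terms descend. It is an effective $\bQ$-Cartier divisor supported on $\rho^{-1}(y_0)$.

A subvariety of $Y^+$ of positive dimension has a strict transform in $B$ that is not contained in $\Delta_2$. On this strict transform, $\rho^*N$ is the sum of an ample and an effective class. So $N$ is big on every subvariety of positive dimension. In particular $N$ is nef, and it is ample by the Nakai--Moishezon criterion.

For $\frac59<\alpha<\frac{19}{29}$, the class $L_\alpha$ descends to a positive combination of $N$ and $\sigma^*H$. For $\alpha>\frac{19}{29}$, it descends to a positive combination of $M$ and $\rho^*N$. In each case the first class is ample and the second is nef.
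\end{proof}

\begin{prop}\label{prop:sections}
For rational $\alpha\in[\frac59,\frac23)$ and sufficiently divisible $m$, we have
\[
H^0(\ocM_4,mL_\alpha)=H^0(\ocM_4(\alpha),mL_\alpha).
\]
\end{prop}

\begin{proof}
Both stacks are open in $\cU$. Both contain the stack $\cM^\circ$ of irreducible curves whose only singularity, if any, is one node. The divisors of $\ocM_4$ outside $\cM^\circ$ are $\delta_1$ and $\delta_2$. The only divisor of $\sZ$ outside $\cM^\circ$ is $\delta_2$, since ribbons and curves with several or non-nodal singularities occur in codimension at least two. This divisor meets $\ocM_4(\alpha)$ exactly when $\alpha\ge\frac{19}{29}$. It therefore suffices to show that a section of $mL_\alpha$ on $\cM^\circ$ has no pole along $\delta_1$, and no pole along $\delta_2$ if $\alpha<\frac{19}{29}$.

A pole of order $r>0$ along $\delta_i$ gives a non-zero section of $mL_\alpha+r\delta_i$ on $\delta_i$, defined away from the other of the two divisors.

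For $i=1$, attach a pencil of plane cubics to a fixed general pointed curve of genus three. These complete families cover a dense subset of $\delta_1$ and avoid $\delta_2$. On them $(\lambda,\delta_0,\delta_1)$ has degrees $(1,12,-1)$ \cite[\S3.F]{HM98}. So $mL_\alpha+r\delta_1$ has degree $m(11\alpha-9)-r<0$, a contradiction.

For $i=2$, pull the section back to the family $D_{a,b}$ over $[\bA^{10}/\bG_m^2]$. By Lemma \ref{lem:weights}, it becomes a non-zero polynomial whose weight in $a$ is $m(29\alpha-19)-r<0$. This is impossible, since the $a_i$ have positive weights.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:full}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:stacks}, $\ocM_4(\alpha)$ is of finite type and open in $\cU$. This gives the stated properties of the stack and of its curves. By Propositions \ref{prop:ample} and \ref{prop:sections}, its good moduli space is projective and isomorphic to $\oM_4(\alpha)$.

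The first three open immersions in the diagram are clear from Definition \ref{def:alpha}. They induce $\rho$, the identity of $Y^+$, and $\sigma$. For the fourth, Theorem \ref{thm:VGIT} shows that $\ocM_4(\frac59,\frac{23}{44})$ is open in the stack $[U/\PGL_4]\subset\sX$ of Chow semistable complete intersections. All four induced maps are birational morphisms between projective varieties.

The morphism $\rho$ contracts $\Delta_2$ to $y_0$ and is an isomorphism elsewhere. The members of $\Delta_2$ are the curves $D_{a,b}$ with $a,b\ne0$. By Theorem \ref{thm:Z}, $y_0$ is the point represented by the curves with a separating $A_5$ singularity.

The morphism $\sigma$ is an isomorphism over $Y_2$, and it equals $\psi$ near $\Gamma\cup\{y_D\}$. Theorems \ref{thm:CMJL} and \ref{thm:B} list the curves of $\sB$ over this set:
\begin{itemize}
\item over $y_D$ lie the elliptic triboroughs;
\item over $y_R=\phi(R_\hyp)$ lie the hyperelliptic curves, and the curves with an $A_4$ singularity at the vertex of a quadric cone;
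\item over $\Gamma\setminus\{y_R\}$ lie the curves with a tacnode at the vertex of a quadric cone.
\end{itemize}

Finally, the fiber of $\psi$ over each $y\in\Gamma\cup\{y_D\}$ has positive dimension. Otherwise, by Zariski's main theorem, $\psi$ would be an isomorphism over an affine neighborhood $Y'\subset Y_1$ of $y$. Then $\sB|_{Y'}$ would be cohomologically affine, so its inclusion in $\sX|_{Y'}$ would be affine \cite[\S3]{Alp13}. The complement has codimension at least two, so it would be empty by Hartogs' theorem. But by Theorem \ref{thm:CMJL}(4), some curve of $\sX$ over $y$ is a ribbon or has a $D_4$ or $A_5$ singularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
The walls $\alpha_1,\alpha_2,\alpha_3$ are those of \cite{HH09,HH13,AFSvdW,AFS17a,AFS17b}. That sequence of wall crossings ends with $\sB$, which is $\ocM_4(\frac23,\frac{19}{29})$ by Theorem \ref{thm:stacks}. Theorem \ref{thm:main} continues it through $\alpha_4$ and $\alpha_5$, and Theorem \ref{thm:VGIT} supplies the remaining walls.

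Row 4 of Table \ref{tab:walls} follows from Definition \ref{def:alpha} and Theorem \ref{thm:Z}. The loci in row 5 are those contracted by $\sigma$. A general curve with a tacnode at the vertex of a cone is one whose tacnode joins conjugate points \cite[\S2.3]{CMJL14}. Just above $\frac59$, only $A_{\le4}$ and separating $A_5$ singularities occur. So the singularities that appear at $\frac59$ are the other singularities of Chow semistable curves. By \cite[\S3]{CMJL14}, these are the ones listed in row 5.
\end{proof}

\appendix
\section{Table of stacks}

\begin{center}\renewcommand{\arraystretch}{1.3}\small
\begin{tabular}{|c|p{.52\textwidth}|c|l|}\hline
\textbf{Stack}&\textbf{Points}&\textbf{Moduli space}&\textbf{Reference}\\ \hline\hline
$\cU$&smoothable, unobstructed lci curves of genus four with ample $\omega_C$&&\S\ref{sec:curves}\\ \hline
$\sX$&reduced Chow semistable complete intersections, hyperelliptic curves and ribbons&$Y$&Theorem \ref{thm:X}\\ \hline
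$\sY$&framed curves of $\sX$&$S$&\S\ref{sec:X}\\ \hline
$\sZ$&curves of $\sX$ and the curves $D_{a,b}$&$Y$&Theorem \ref{thm:Z}\\ \hline
$\sB$&curves of $\sZ$ with only $A_{\le4}$ singularities&$B$&Theorem \ref{thm:B}\\ \hline
$\ocM_4(\alpha)$&$\alpha$-stable curves, for $\frac59\le\alpha<\frac23$&$Y$, $Y^+$ or $B$&Definition \ref{def:alpha}\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{AFSvdW17}

\bibitem[ADLW25]{ADLW} K. Ascher, K. DeVleming, Y. Liu and X. Wang, \emph{Hassett--Keel program in genus four}, arXiv:2504.20312.

\bibitem[AFS16]{AFS16} J. Alper, M. Fedorchuk and D. I. Smyth, \emph{Singularities with $\bG_m$-action and the log minimal model program for $\ocM_g$}, J. Reine Angew. Math. \textbf{721} (2016).

\bibitem[AFS17a]{AFS17a} J. Alper, M. Fedorchuk and D. I. Smyth, \emph{Second flip in the Hassett--Keel program: existence of good moduli spaces}, Compos. Math. \textbf{153} (2017).

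\bibitem[AFS17b]{AFS17b} J. Alper, M. Fedorchuk and D. I. Smyth, \emph{Second flip in the Hassett--Keel program: projectivity}, Int. Math. Res. Not. (2017).

\bibitem[AFSvdW17]{AFSvdW} J. Alper, M. Fedorchuk, D. I. Smyth and F. van der Wyck, \emph{Second flip in the Hassett--Keel program: a local description}, Compos. Math. \textbf{153} (2017).

\bibitem[AHR20]{AHR20} J. Alper, J. Hall and D. Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020).

\bibitem[Alp13]{Alp13} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013).

\bibitem[BE95]{BE95} D. Bayer and D. Eisenbud, \emph{Ribbons and their canonical embeddings}, Trans. Amer. Math. Soc. \textbf{347} (1995).

\bibitem[CFHR99]{CFHR} F. Catanese, M. Franciosi, K. Hulek and M. Reid, \emph{Embeddings of curves and surfaces}, Nagoya Math. J. \textbf{154} (1999).

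\bibitem[CMJL12]{CMJL12} S. Casalaina-Martin, D. Jensen and R. Laza, \emph{The geometry of the ball quotient model of the moduli space of genus four curves}, Contemp. Math. \textbf{564} (2012).

\bibitem[CMJL14]{CMJL14} S. Casalaina-Martin, D. Jensen and R. Laza, \emph{Log canonical models and variation of GIT for genus four canonical curves}, J. Algebraic Geom. \textbf{23} (2014).

\bibitem[Fed12]{Fed12} M. Fedorchuk, \emph{The final log canonical model of the moduli space of stable curves of genus four}, Int. Math. Res. Not. (2012).

\bibitem[GMP26]{GMP26} D. Gori, L. Modin and M. Pernice, \emph{The moduli space of admissible $A_r$-stable curves}, arXiv:2612.14163.

\bibitem[HH09]{HH09} B. Hassett and D. Hyeon, \emph{Log canonical models for the moduli space of curves: the first divisorial contraction}, Trans. Amer. Math. Soc. \textbf{361} (2009).

\bibitem[HH13]{HH13} B. Hassett and D. Hyeon, \emph{Log minimal model program for the moduli space of stable curves: the first flip}, Ann. of Math. \textbf{177} (2013).

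\bibitem[HL14]{HL14} D. Hyeon and Y. Lee, \emph{A birational contraction of genus two tails in the moduli space of genus four curves I}, Int. Math. Res. Not. (2014).

\bibitem[HM98]{HM98} J. Harris and I. Morrison, \emph{Moduli of curves}, Springer, 1998.

\bibitem[Kol96]{Kol96} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Ryd20]{Ryd20} D. Rydh, \emph{A generalization of Luna's fundamental lemma for stacks with good moduli spaces}, arXiv:2008.11118.

\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[TV26]{TV26} L. Tasin and F. Viviani, \emph{The Hassett--Keel program via $\Theta$-stability}, arXiv:2608.14099.

\end{thebibliography}

\end{document}
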